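\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\E}{\mathbb{E}}

\title{Optimally Resilient Insertion-Deletion Codes\\ with Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary codes of positive rate correct any fraction of adversarial insertions and deletions below $\sqrt2-1$ without feedback, and any fraction below $1/2$ if the sender observes the output of every transmission. We show that a constant number of feedback messages closes this gap. More generally, over an alphabet of size $q$, a constant number of messages suffices for unique decoding of any fraction of errors below $1-1/q$, and no code with $o(n)$ feedback messages does better. The total length of the feedback is an arbitrarily small fraction of the blocklength $n$, or $O(\log n)$ bits if the receiver may randomize. For binary codes with separate budgets of $\gamma n$ insertions and $\delta n$ deletions, we show that the boundary is $\gamma+\delta=1/2$ and reach it without error using $O(\log n)$ feedback bits. With a constant number of messages, $\Omega(\log n)$ bits are necessary to exceed $\sqrt2-1$. The main idea is to let the run length of the transmitted word depend on the number of transmissions the sender has already made.
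\end{abstract}

\section{Introduction}

Codes for insertions and deletions go back to Levenshtein~\cite{Lev}. One of the most basic questions about them is which fraction of adversarial errors can be corrected at positive rate. Bukh, Guruswami and H{\aa}stad~\cite{BGH} constructed $q$-ary codes for every fraction below $1-2/(q+\sqrt q)$. For $q=2$, Guruswami, He and Li~\cite{GHL} proved that the threshold is less than $1/2$, and Hamai~\cite{Hamai} recently proved that it equals $\sqrt2-1$. For $q\ge3$ the threshold is unknown. It is less than $1-1/q$, as one sees by keeping only the two most frequent letters and applying the binary bound. The value $1-1/q$ is the threshold for \emph{list} decoding, which was determined for every mixture of insertions and deletions by Guruswami, Haeupler and Shahrasbi~\cite{GHS}.

Feedback changes the picture. Maringer, Polyanskii, Vorobyev and Welter~\cite{MPVW} introduced the insertion-deletion channel with noiseless feedback and found its maximal asymptotic rate in the binary case. The rate is positive exactly when the fraction of errors is below $1/2$. Their encoder learns the outcome of each transmission before it makes the next one. It retransmits every deleted symbol at once, so that synchronization is never lost, and the problem reduces to the substitution channel of Berlekamp~\cite{Ber} and Zigangirov~\cite{Zig}. This leaves open whether the gain from $\sqrt2-1$ to $1/2$ survives when feedback is rare.

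For substitutions the corresponding question is well understood. Haeupler, Kamath and Velingker~\cite{HKV} reached Berlekamp's threshold $1/3$ by a randomized scheme with a small linear amount of feedback. Gupta, Guruswami and Zhang~\cite{GGZ} showed that logarithmically many bits and a constant number of rounds suffice, and that logarithmically many bits are needed to exceed the threshold $1/4$ of codes without feedback. In these schemes the two parties share a clock, so all candidates for the message are at the same position of their codewords. Under insertions and deletions the receiver does not know how many symbols have been sent. Two candidates may explain the same received string while one of them has used several times as many transmissions as the other. We show that this discrepancy can be used to tell them apart.

\subsection{Notation}
The alphabet is $\Sigma=\{0,\ldots,q-1\}$, and $[n]=\{1,\ldots,n\}$. Logarithms are to base $2$. The length of a string $\bu$ is $|\bu|$. A \emph{factor} is a contiguous substring, and a \emph{run} is a maximal constant factor. A string is \emph{balanced} if all letters occur in it equally often.

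An \emph{alignment} of $\bu$ with $\y$ is an order-preserving matching of some positions of $\bu$ with positions of $\y$ that carry the same letters. If it has $m$ matches, then it has $e=|\y|-m$ \emph{insertions} and $d=|\bu|-m$ \emph{deletions}.

\subsection{Problem statement}
The sender holds a message $x\in[M]$ and makes $n$ transmissions of one symbol each. The adversary replaces the $i$th symbol by a string $\y_i$. It may delete the symbol, and it may insert arbitrary symbols before and after it. It knows the message and the code. The receiver reads the concatenation $\y=\y_1\y_2\cdots\y_n$ symbol by symbol and does not see the boundaries between the strings $\y_i$. After any symbol it may send a nonempty binary \emph{feedback message}, which depends on the symbols read so far. Messages sent during $\y_i$ reach the sender without error before transmission $i+1$. At the end the receiver decodes from $\y$.

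A code has \emph{$(r,B)$-feedback} if the receiver never sends more than $r$ messages or more than $B$ bits in total. Its \emph{rate} is $(\log M)/n$. If the receiver returns every symbol, we recover the model of~\cite{MPVW}.

We consider two constraints on the adversary. A code \emph{corrects $\tau n$ errors} if decoding is always correct when the total number of insertions and deletions is at most $\tau n$. It \emph{corrects $\gamma n$ insertions and $\delta n$ deletions} if the same holds under these two separate budgets. Codes are deterministic and have zero error unless stated otherwise.

\subsection{Our contribution}
Our main result determines the threshold for rare feedback over every alphabet.

\begin{theorem}\label{th:main}
Let $q\ge2$.
\begin{enumerate}
\item[(a)] For every $\tau<1-1/q$ and $\beta>0$ there are constants $R>0$ and $r$ such that, for all large $n$, some code of rate at least $R$ with $(r,\beta n)$-feedback corrects $\tau n$ errors.
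\item[(b)] If the receiver may toss coins, then $(r,O(\log n))$-feedback suffices in (a). For every message and every adversary that cannot foresee the coins, the probability of a decoding error is at most $1/n$.
\item[(c)] If $\tau>1-1/q$, then codes that correct $\tau n$ errors with $o(n)$ feedback messages, of any length, have rate $o(1)$.
\end{enumerate}
\end{theorem}

Thus a constant number of feedback messages raises the threshold for unique decoding to the threshold for list decoding. For $q=2$ this is the threshold $1/2$ obtained in~\cite{MPVW} with feedback after every symbol. For large $q$, the tolerable number of errors falls short of $n$ by half as much as for the codes of~\cite{BGH}.

With separate budgets, binary codes need neither randomness nor long messages.

\begin{theorem}\label{th:binary}
Let $q=2$ and $\gamma,\delta\ge0$.
\begin{enumerate}
\item[(a)] If $\gamma+\delta<1/2$, then there are constants $R>0$ and $r$ such that, for all large $n$, some code of rate at least $R$ with $(r,O(\log n))$-feedback corrects $\gamma n$ insertions and $\delta n$ deletions.
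\item[(b)] If $\gamma+\delta>1/2$, then codes that correct $\gamma n$ insertions and $\delta n$ deletions with $o(n)$ feedback messages, of any length, have rate $o(1)$.
\end{enumerate}
\end{theorem}

Part (b) is a real cost of rare feedback, since immediate retransmission corrects any fraction $\delta<1$ of pure deletions. The order $\log n$ in part (a) is optimal, as the following consequence of Hamai's work shows.

\begin{theorem}\label{th:bits}
Let $q=2$, $\gamma,\delta>0$ and $\gamma+\delta>\sqrt2-1$. Fix $r$ and $\kappa<1/2$. Then codes with $(r,\kappa\log n)$-feedback that correct $\gamma n$ insertions and $\delta n$ deletions have rate $o(1)$.
\end{theorem}

We build on several known ideas. Words that oscillate at widely separated scales are due to Bukh and Ma~\cite{BM}. Our Lemma~\ref{lem:list} is a version, for all prefixes at once, of one boundary segment of the list-decoding region in~\cite{GHS}, and its proof uses a variance argument in the spirit of that paper. Describing a short list of candidates through the feedback link is the general strategy of~\cite{HKV,GGZ}. The new ingredients are the two rules by which the sender chooses its scale, and the invariants that these rules preserve.

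The results concern thresholds only. Our rates are very small constants, and our decoders are not efficient. We also do not obtain zero error and $O(\log n)$ bits at the same time when the adversary may divide a total budget freely between insertions and deletions.

\subsection{Outline}
Section~\ref{sec:upper} proves the impossibility results. Section~\ref{sec:lower} describes the two codes, and Section~\ref{sec:analysis} analyzes them. Section~\ref{sec:conclusion} lists open problems.

\section{Upper bounds}\label{sec:upper}

\subsection{Few feedback messages}
The usual attack keeps only the most frequent letter. Applied to short blocks, it also works against rare feedback.

\begin{lemma}\label{lem:erase}
Consider a code with at most $r$ feedback messages. Let $b$ be a multiple of $q$, and let $n_1\le n$ be a multiple of $b$. The adversary has a strategy for the first $n_1$ transmissions that makes no insertions, makes at most $(1-1/q)n_1+rb$ deletions, and produces at most $q^{n_1/b}$ different received strings.
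\end{lemma}

\begin{proof}
Divide the transmissions into blocks of length $b$. At the start of a block, the adversary computes the $b$ symbols that will be sent if no feedback arrives, and picks a most frequent letter $a$ among them. It delivers the first $b/q$ copies of $a$ and deletes everything else. If the receiver sends a feedback message, the adversary deletes the rest of the block. At most $r$ blocks are interrupted in this way, which gives the bound on the deletions. The output of a block is determined by $a$ and the earlier output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Fix $b$, apply Lemma~\ref{lem:erase} with $n_1=b\lfloor n/b\rfloor$, and delete the remaining symbols. For large $n$ this costs at most $\tau n$ deletions. Hence $M\le q^{n/b}$, and $b$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:binary}(b)]
Fix an even $b$, and put $\Gamma=\lfloor\gamma n\rfloor$ and $n_2=\min(n,2\Gamma)$. Apply Lemma~\ref{lem:erase} to as many full blocks of the first $n-n_2$ transmissions as possible, and delete the other symbols among these transmissions. If $\gamma>1/2$, then $n_2=n$ for large $n$ and nothing is deleted. Otherwise at most $(1/2-\gamma)n+o(n)\le\delta n$ symbols are deleted. If $M>2\cdot2^{n/b}$, then three messages have produced the same received string so far.

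We finish with Berlekamp's attack on three messages~\cite{Ber}, simulating substitutions by insertions as in~\cite{MPVW}. Each of the three senders has a pending symbol, which we take to be $0$ once it has made all its transmissions. The adversary outputs $n_2+\Gamma\le3\Gamma$ symbols, one at a time. If the output equals the pending symbol of a sender, that symbol is delivered and the transmission ends. Otherwise the output is an insertion before the pending symbol, and the sender is \emph{charged}.

The adversary outputs the majority of the pending symbols until some sender has $\Gamma+1$ charges. From then on it ignores that sender, and outputs the pending symbol of whichever remaining sender has more charges. Each step charges at most one sender that is not being ignored. So either all three end with at most $\Gamma$ charges, or the two remaining senders share at most $2\Gamma-1$ charges. In the second case neither exceeds $\Gamma$, because only the one with fewer or equally many charges can be charged.

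Thus two senders complete their $n_2$ transmissions, each with exactly $\Gamma$ insertions, and produce the same string. This contradiction shows that $M\le2\cdot2^{n/b}$, and $b$ is arbitrary.
\end{proof}

\subsection{Few feedback bits}
We use the quantitative form of Hamai's coloring lemma.

\begin{theorem}[{\cite[Lemma 1.1 and Section 4]{Hamai}}]\label{th:hamai}
For every $\epsilon>0$ there is an integer $K\ge2$ with the following property. For all large $J$ and $L=K^{2J}$, the set $\{0,1\}^L$ can be colored with $2^{O(\sqrt L\log L)}$ colors so that any two strings of the same color have a common subsequence of length at least $(2-\sqrt2-\epsilon)L$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:bits}]
Choose $\epsilon$ so that $\tau_0=\sqrt2-1+\epsilon<\gamma+\delta$, and let $\eta>0$ be small. Let $L\le\eta n$ be the largest number of the form $K^{2J}$. Divide the transmissions into $N=\lfloor n/L\rfloor=O(1)$ blocks of length $L$ and a remainder.

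A \emph{view} is a list of at most $r$ feedback messages of total length at most $\kappa\log n$, each labeled with a block. It describes the situation in which each message arrives just after the last transmission of its block. There are $n^{\kappa+o(1)}$ views. A message $x$, a block, and a view of the earlier blocks determine the $L$ symbols sent in that block if no new feedback arrives. The \emph{record} of $x$ lists the colors of all these strings. It has $n^{\kappa+1/2+o(1)}=o(n)$ bits, so it suffices to show that two messages with the same record can be confused.

The adversary proceeds block by block and keeps the views of the two senders equal. Their next blocks have the same color. So they have a common subsequence, obtained from each by at most $\tau_0L$ deletions, and a common supersequence, obtained from each by at most $\tau_0L$ insertions. The adversary plans to output the supersequence in the first $\lceil N\gamma/(\gamma+\delta)\rceil$ blocks and the subsequence in the others.

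If the planned output triggers no feedback, the plan is carried out. Otherwise the adversary deletes the whole block and, at its last transmission, inserts the shortest prefix of the planned output that triggers a message. This happens at most $r$ times. The remainder is deleted. Both senders produce the same string, with at most
\[
\frac{\tau_0\gamma}{\gamma+\delta}\,n+(2r+1)L\ \text{ insertions}\qquad\text{and}\qquad\frac{\tau_0\delta}{\gamma+\delta}\,n+(r+1)L\ \text{ deletions}.
\]
For small $\eta$ these numbers are within the budgets.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Families of words and phases}\label{sec:families}
Both codes use the following families. The lemma is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:list}
For every $\epsilon\in(0,1)$ and every integer $\rho\ge1$ there are integers $b\ge\rho$ and $L$ such that, for all large $n$ and all $M\le2^{n/(2b)}$, there is a map $W:[M]\to\Sigma^n$ with the following properties.
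\begin{enumerate}
\item[(i)] Each $W(x)$ is a prefix of a concatenation of balanced blocks of length $b$, all of whose runs have length at least $\rho$.
\item[(ii)] Call $x$ \emph{exceptional} for $\y$ if a prefix of $W(x)$, of some length $c$, has an alignment with $\y$ whose number $m$ of matches satisfies
\[
3m>|\y|+\frac{2c}{q}+\epsilon n.
\]
For every $\y$ with $|\y|\le n$, at most $L$ messages are exceptional.
\end{enumerate}
\end{lemma}

A \emph{ladder} of height $F$ is a sequence of such maps $W_1,\ldots,W_F$, which we call \emph{families}. We obtain $W_1$ with $\rho=1$, and $W_{f+1}$ with $\rho=\lceil b_f/\epsilon\rceil$, where $b_f$ is the block length of $W_f$. For $f<f'$ we say that $W_f$ is \emph{finer} than $W_{f'}$. Let $L(F)$ be the sum of the list sizes of the $F$ families. It does not depend on $n$ or $M$.

Let $\eta$ be the reciprocal of a large integer, and put
\[
\ell=\lfloor\eta n\rfloor,\qquad T=3/\eta,\qquad\epsilon=\eta^2.
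\]
The receiver sends feedback only after receiving $\ell,2\ell,\ldots$ symbols. This divides the received string into \emph{phases}. Since $|\y|\le2n$, there are at most $T$ phases. When the sender gets a feedback message, it knows the number $C$ of transmissions it has made. We call $g(C)=\lfloor C/(\epsilon n)\rfloor\in\{0,\ldots,1/\epsilon\}$ its \emph{cell}.

Define constants
\[
N_0=0,\qquad F_t=(1/\epsilon+1)(N_{t-1}+1),\qquad N_t=N_{t-1}+L(F_t).
\]
Phase $t$ uses a ladder of height $F_t$. We take $M=\lceil2^{Rn}\rceil$, where $R>0$ is small enough for all $T$ ladders. At the start of a phase the sender chooses a family $W_f$ of the current ladder. It then transmits $W_f(x)$ from the beginning, until new feedback arrives or it has made $n$ transmissions in total.

The receiver maintains a set $S_t$ of \emph{tracked} messages. It starts with $S_0=\emptyset$. At the end of phase $t$ it adds every message that is exceptional for the output of that phase in some family of the ladder. Thus $|S_t|\le N_t$, and $S_t$ depends only on the received string.

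\subsection{A code for a total budget}\label{sec:codeA}

\textbf{Feedback procedure:} At the end of phase $t$ the receiver sends the list $S_t$, preceded by one bit. The total length of the feedback is at most $T(1+N_T\lceil\log M\rceil)$, which is at most $\beta n$ when $R$ is small.

\medskip\noindent
\textbf{Encoding procedure:} At the start of phase $t$, the \emph{rank} of $x$ is its position in the list $S_{t-1}$, or $0$ if $x\notin S_{t-1}$. A sender with cell $g$ and rank $j$ uses the family with index
\[
f=(1/\epsilon-g)(N_{t-1}+1)+j+1.
\]
So a sender in a higher cell uses a finer family. Two different messages use the same family only if they are in the same cell and both are untracked.

\medskip\noindent
\textbf{Decoding procedure:} The receiver outputs a message that can produce $\y$ with at most $\tau n$ errors. We show that there is only one.

\subsection{Intuition behind the code}
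Suppose that one string explains two messages. The received symbols that are genuine under both explanations form a common subsequence of the two transmitted words. If there are at most $\tau n$ errors, it has length at least $(1-\tau)n$. We want to keep its length below about $n/q$.

When a coarse word is aligned with a fine one, the fine word spends about $q$ symbols on each common symbol. The coarse word may spend only one. Without feedback the adversary exploits this by letting the two words take turns at being coarse, so that they share the expense. Our rule prevents it. The candidate that has used more transmissions always gets the fine word, and therefore keeps paying the full price. The rule cannot separate two candidates that have used equally many transmissions, and the tracked set takes care of this case.

\subsection{A binary code with logarithmic feedback}\label{sec:codeB}
Let $q=2$. The receiver can no longer name the tracked messages, so it uses hash values. Fix a prime $p$ with $n^3\le p\le2n^3$. Regard a message as the polynomial over $\mathbb F_p$, of degree less than $n$, whose coefficients are its binary digits. Its \emph{hash} at a point of $\mathbb F_p$ is its value there. Two different messages have the same hash at fewer than $n$ points. Many untracked messages will share the hash of a tracked one, and the analysis has to allow for this.

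The receiver keeps track of the possible explanations of the received string. A \emph{history} of $x$ after $t$ phases is a sequence of $t$ alignments. The $s$th aligns the output of phase $s$ with a prefix, of some length $c_s\ge0$, of the word that $x$ uses in phase $s$ after $c_1+\cdots+c_{s-1}$ transmissions. We require $C=c_1+\cdots+c_t\le n$. The history has $m$ matches, $e=t\ell-m$ insertions and $d=C-m$ deletions in total, and its cell is $g(C)$. The same definition applies to the code of Section~\ref{sec:codeA}. A message is \emph{alive} if it has a history with $e\le\gamma n+T$ and $d\le\delta n+T$.

\medskip\noindent
\textbf{Feedback procedure:} At the end of phase $t$ there are two cases, which the receiver announces with one bit.

If at most two messages are alive, the receiver sends the index of a binary digit in which they differ (any index if fewer than two are alive). It sends nothing afterwards. We call this the \emph{switch}.

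Otherwise, consider the pairs $(x,g)$ such that $x\in S_t$ has a history with cell $g$. Let $\hat d(x,g)$ be the least number of deletions in such a history. The receiver sorts these pairs by decreasing $\hat d$ and assigns to them the families $W_1,W_2,\ldots$ of the next ladder in this order. It chooses a point at which the messages of $S_t$ have distinct hashes. It sends this point and a table that maps each pair (hash, cell) to its family. This takes $O(\log n)$ bits.

\medskip\noindent
\textbf{Encoding procedure:} Before the switch, the sender looks up its own hash and cell in the latest table. If there is no such entry, or no table yet, it uses the last family of the ladder. After the switch it repeats the requested digit of its message in all remaining transmissions.

\medskip\noindent
\textbf{Decoding procedure:} The receiver outputs a message that can produce $\y$ within the two budgets. Again we show that there is only one.

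\section{Analysis of the codes}\label{sec:analysis}

\subsection{Preliminaries}
We first relate histories to actual runs of the channel. Throughout, $n$ is large.

\begin{proposition}\label{prop:real}
Suppose that $x$ produces $\y$ with $d^*$ deletions. Let $t\ell\le|\y|$, and suppose that no switch occurs before the end of phase $t$. If $e^*(t)$ of the first $t\ell$ received symbols are insertions, then $x$ has a history after $t$ phases with $e\le e^*(t)+T$ and $d\le d^*+T$.
\end{proposition}

\begin{proof}
Assign a transmission to phase $s$ if exactly $s-1$ feedback messages have arrived before it. The transmissions of phase $s$ form a prefix of the word used in that phase. Match each of them to its received copy if that copy exists and lies in the output of phase $s$. Only the last transmission of a phase can be delivered in a later phase. Each such symbol adds at most one deletion and one insertion.
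\end{proof}

The next lemma compares words from different families of a ladder. Subscripts indicate the string to which a count belongs.

\begin{lemma}\label{lem:scales}
Let $n\ge b/\epsilon$. Let $\bu$ and $\bu'$ have length at most $n$, and let all their runs except the last have length at least $b/\epsilon$. Let $\bv$ be a prefix of a concatenation of balanced blocks of length $b$. For any alignments of $\bu$, $\bu'$ and $\bv$ with the same string $\y$, the following hold.
\begin{enumerate}
\item[(a)] $m_{\bu}+m_{\bv}-|\y|\le|\bv|/q+2\epsilon n$.
\item[(b)] If $q=2$, then $e_{\bu}+e_{\bu'}+e_{\bv}+d_{\bv}\ge|\y|-8\epsilon n$. Here $\bu'=\bu$ is allowed.
\end{enumerate}
\end{lemma}

\subsection{High-level analysis}
The first code preserves the following inequality.

\begin{proposition}\label{prop:pair}
In the code of Section~\ref{sec:codeA}, any histories of two different messages $x,z$ after $t$ phases satisfy
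\[
m_x+m_z-t\ell\le\frac{\max(C_x,C_z)}{q}+\ell+3t\epsilon n.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Choose $\eta<(1-1/q-\tau)/15$. Suppose that $x\ne z$ both produce $\y$ with at most $\tau n$ errors. Let $e_x^*,d_x^*,e_z^*,d_z^*$ be their numbers of insertions and deletions. Since
\[
|\y|=n+e_x^*-d_x^*=n+e_z^*-d_z^*,
\]
we have $e_x^*+d_z^*=e_z^*+d_x^*$. The two sides add up to at most $2\tau n$, so each is at most $\tau n$. Hence
\[
|\y|-e_x^*-e_z^*=n-e_x^*-d_z^*\ge(1-\tau)n.
\]
Take $t=\lfloor|\y|/\ell\rfloor$ and the histories given by Proposition~\ref{prop:real}. Then
\[
m_x+m_z-t\ell=t\ell-e_x-e_z\ge(1-\tau)n-\ell-2T.
\]
By Proposition~\ref{prop:pair}, the left side is at most $n/q+10\eta n$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Instead of the list $S_t$, the receiver sends a fresh uniformly random point of $\mathbb F_p$ and the hashes of the messages of $S_t$ at that point. The sender takes as its rank the first position that carries its own hash, or $0$ if there is none. This is the correct rank unless the true message has the same hash as a different message of $S_t$.

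The set $S_t$ and the true message are fixed before the point is drawn. So the probability that this ever happens is at most $TN_Tn/p\le1/n$. Otherwise the sender behaves exactly as in part (a), and the decoder of part (a) is correct.
\end{proof}

In the second code, an untracked message may use the same family as a tracked one, and Proposition~\ref{prop:pair} is not available. We control triples instead.

\begin{proposition}\label{prop:triple}
In the code of Section~\ref{sec:codeB}, suppose that no switch occurs before the end of phase $t$. Any histories of three different messages $x,z,w$ after $t$ phases satisfy
\begin{align}
2e_w+d_w&\ge t\ell-t\epsilon n\qquad\text{if }w\notin S_t,\label{eq:one}\\
2(e_x+e_z)+\max(d_x,d_z)&\ge t\ell-\ell-12t\epsilon n,\label{eq:two}\\
e_x+e_z+e_w+\max(d_x,d_z,d_w)&\ge t\ell-2\ell-12t\epsilon n.\label{eq:three}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:binary}(a)]
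Choose $\eta<(1-2\gamma-2\delta)/40$. Suppose that $x\ne z$ both produce $\y$ within the budgets, with counts $e_x^*,d_x^*,e_z^*,d_z^*$. By Proposition~\ref{prop:real}, both messages are alive at the end of every phase up to the switch.

Let $t\ge0$ be the number of phases that were completed without a switch at their end. After $t$ phases at least three messages are alive. Apply~\eqref{eq:three} to the histories of $x$ and $z$ from Proposition~\ref{prop:real} and to a history witnessing that a third message is alive. Since $12t\epsilon\le36\eta$, we get
\[
e_x^*(t)+e_z^*(t)\ge t\ell-(\gamma+\delta)n-38\eta n-4T.
\]
If $|\y|\ge(t+1)\ell$, then the switch occurs at the end of phase $t+1$, when $x$ and $z$ are the two alive messages. From then on they transmit different constants. So every later received symbol is an insertion for $x$ or for $z$, apart from at most two symbols that were sent before the feedback arrived. Whether or not the switch occurs, it follows that
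\[
e_x^*+e_z^*\ge|\y|-(\gamma+\delta)n-39\eta n-4T-2.
\]
Substituting $|\y|=n+e_z^*-d_z^*\ge n+e_z^*-\delta n$ gives
\[
\gamma n\ge e_x^*\ge(1-\gamma-2\delta-39\eta)n-4T-2.
\]
This contradicts the choice of $\eta$ for large $n$.
\end{proof}

\subsection{Proofs of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $K=\lceil50/\epsilon\rceil$, and let $Q$ be a large constant to be chosen. Put
\[
h_j=\rho K^{2j-2},\qquad s_j=Kh_j,\qquad b=qh_{Q+1},
\]
so that $h_{j+1}=Ks_j$. For $j\in[Q]$ define the block
\[
\bu_j=\bigl(0^{s_j}1^{s_j}\cdots(q-1)^{s_j}\bigr)^{b/(qs_j)}.
\]
Let $N=\lceil n/b\rceil$. Each $W(x)$ consists of the first $n$ symbols of a concatenation of $N$ blocks, and all block indices are chosen independently and uniformly from $[Q]$. Property (i) is clear.

\medskip\noindent
\textbf{Bad scales.} Fix $\y$ and extend it by zeros. Cut it into \emph{segments} of length $b$ and, for each $j$, into \emph{windows} of length $h_j$. Let $V_k$ be the union of segments $k,\ldots,k+3$. Choose a position of $V_k$ uniformly, and let $p_j\in\mathbb R^q$ be the vector of letter frequencies in the window of length $h_j$ that contains it.

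The windows are nested, so $p_{Q+1},\ldots,p_1$ is a martingale. Its increments are orthogonal, and hence
\[
\sum_{j=1}^Q\E\|p_j-p_{j+1}\|_2^2\le\E\|p_1\|_2^2\le1.
\]
Call $j$ \emph{bad for $k$} if $\E\|p_j-p_{j+1}\|_2>1/K$. At most $K^2$ indices are bad for each $k$.

\medskip\noindent
\textbf{One block.} Let $\y'$ be a factor of $\y$ that starts in segment $k$, and suppose that $j$ is not bad for $k$. We claim that every alignment of $\bu_j$ with $\y'$ satisfies
\begin{equation}\label{eq:block}
3m\le|\y'|+\frac{2b}{q}+\frac{25b}{K}.
\end{equation}
As $m\le b$, we may assume that $|\y'|\le3b$, so that $\y'$ lies in $V_k$. Call the windows of length $h_{j+1}$ large and those of length $h_j$ small.

Consider a large window with frequencies $(\pi_a)_{a\in\Sigma}$. Give the letter $a$ the weight $w_a=\min(3,1/\pi_a)$, with $w_a=3$ if $\pi_a=0$. At most two letters have $\pi_a>1/3$, and any two letters satisfy $1/\pi_a+1/\pi_{a'}\ge4$. Also $w_a\ge1$ for all $a$. It follows that $\sum_a(3-w_a)\le2$.

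Suppose that the matches in this window span a factor of $\bu_j$ of length $c'$, and that $m_a$ of them use the letter $a$. Then $m_a\le c'/q+s_j$, and therefore
\[
3\sum_am_a\le\sum_aw_am_a+\frac{2c'}{q}+2s_j.
\]
There are $4b/h_{j+1}$ large windows in $V_k$. Summing over them bounds $3m$ by the total weight of the matches plus $2b/q+8b/K$.

We bound the total weight using the small windows. Let $(\pi'_a)$ be the frequencies in a small window, and $(\pi_a)$ those in the large window containing it. If all its matches use one letter $a$, their weight is at most
\[
w_a\pi'_ah_j\le(1+3\|\pi'-\pi\|_2)h_j.
\]
The small windows that meet $\y'$ have total length at most $|\y'|+2b/K$. Since $j$ is not bad, the terms $3\|\pi'-\pi\|_2h_j$ add up to at most $12b/K$. If the matches of a small window use two letters, they straddle a boundary between runs of $\bu_j$. There are at most $b/s_j$ such windows, and their matches weigh at most $3h_jb/s_j=3b/K$ in total. Adding these bounds proves~\eqref{eq:block}.

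\medskip\noindent
\textbf{The whole word.} Suppose that $x$ is exceptional for $\y$. The alignment cuts $\y$ into consecutive factors, one for each block of the prefix. Let the $i$th factor start in segment $k_i$. We may define $k_i$ for empty factors and unused blocks so that $1\le k_1\le\cdots\le k_N\le N$. Let $\nu$ be the number of $i$ for which the index of the $i$th block is bad for $k_i$.

Apply~\eqref{eq:block} to the other complete blocks. For the $\nu$ bad blocks and the incomplete one, use that a block has at most $b$ matches. This gives
\[
3m\le|\y|+\frac{2c}{q}+\frac{\epsilon n}{2}+3b(\nu+1).
\]
Hence $\nu\ge\epsilon n/(6b)-1\ge\epsilon N/7$ for large $n$.

There are at most $4^N$ sequences $(k_i)$ and $2^N$ choices for the set of bad blocks. So $x$ is exceptional for $\y$ with probability at most $8^N(K^2/Q)^{\epsilon N/7}$. We choose $Q$ so that this is at most $2^{-N}$.

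Different messages are independent, and $M\le2^{N/2}$. The probability that $L$ messages are exceptional for $\y$ is therefore at most $2^{-NL/2}$. For $L=\lceil4b\log q\rceil$ this is at most $q^{-2n}$. A union bound over the fewer than $q^{n+1}$ strings $\y$ proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Each of $\bu$ and $\bu'$ has at most $2\epsilon n/b$ runs. A factor of $\bv$ of length $c$ contains at most $c/q+b$ copies of any letter.

(a) Cut $\y$ into at most $2\epsilon n/b$ pieces, so that in each piece all matches with $\bu$ use a single letter. Cut $\bv$ into corresponding pieces. If a piece of $\bv$ has length $c$, then at most $c/q+b$ positions of the corresponding piece of $\y$ are matched with both $\bu$ and $\bv$. The total number of such positions is at least $m_{\bu}+m_{\bv}-|\y|$. Summing over the pieces proves (a).

(b) Cut $\y$ into at most $4\epsilon n/b$ pieces, so that in each piece the matches with $\bu$ use a single letter, and so do the matches with $\bu'$. Consider a piece of length $\lambda$ in which the less frequent letter occurs $a$ times. Each of $\bu$ and $\bu'$ has at least $a$ insertions in it.

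Let the corresponding piece of $\bv$ have length $c$, and let it have $m_0$ matched zeros and $m_1$ matched ones. Then $c\ge2\max(m_0,m_1)-2b$ and $\min(m_0,m_1)\le a$. So the number of insertions and deletions of $\bv$ in this piece is
\[
\lambda+c-2(m_0+m_1)\ge\lambda-2a-2b.
\]
The piece thus contributes at least $\lambda-2b$ to the left side of (b). Summing over the pieces completes the proof.
\end{proof}

\subsection{Proofs of propositions}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
We follow the quantity
\[
P=m_x+m_z-t\ell-\frac{\max(C_x,C_z)}{q},
\]
which is $0$ at the start. Consider one phase. Let $c_x,c_z$ be the lengths of the prefixes used in it, and let $m'_x,m'_z$ be their numbers of matches. Below, $C_x$ and $C_z$ denote the values at the start of the phase.

\textbf{Case 1:} The two messages use different families. Say that $z$ uses the finer one. Then the cell of $z$ is at least the cell of $x$, so $C_z\ge\max(C_x,C_z)-\epsilon n$. The maximum therefore grows by at least $c_z-\epsilon n$. By Lemma~\ref{lem:scales}(a),
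\[
m'_x+m'_z-\ell\le\frac{c_z}{q}+2\epsilon n.
\]
Thus $P$ grows by at most $3\epsilon n$.

\textbf{Case 2:} They use the same family, and neither is exceptional for the output of the phase. Then they are in the same cell, so the maximum grows by at least $\max(c_x,c_z)-\epsilon n$. Adding $m'_x\le\ell$ to $3m'_x\le\ell+2c_x/q+\epsilon n$ gives
\[
m'_x\le\frac{\ell}{2}+\frac{c_x}{2q}+\frac{\epsilon n}{4},
\]
and the same holds for $z$. Hence $m'_x+m'_z-\ell\le\max(c_x,c_z)/q+\epsilon n/2$. Again $P$ grows by at most $3\epsilon n$.

\textbf{Case 3:} They use the same family, and one of them is exceptional. Then $P$ grows by at most $\ell$. From now on this message is tracked and has a rank of its own, so every later phase falls under Case 1. Therefore Case 3 occurs at most once.

Summing over the phases proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
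A message $w\notin S_t$ has not been exceptional in any phase or any family. Whichever family it used in a phase, its alignment there has $3m\le\ell+c+\epsilon n$. That alignment has $\ell-m$ insertions and $c-m$ deletions, and
\[
2(\ell-m)+(c-m)\ge\ell-\epsilon n.
\]
Summing over the phases gives~\eqref{eq:one}.

We prove~\eqref{eq:two} and~\eqref{eq:three} by induction on $t$. They are trivial for $t=0$. The numbers of insertions and deletions can only grow when a history is extended.

\textbf{Case 1:} One of the messages involved is not in $S_{t-1}$. For~\eqref{eq:two}, apply~\eqref{eq:one} to this message after $t-1$ phases. For~\eqref{eq:three}, call this message $w$. After $t-1$ phases, average~\eqref{eq:one} for $w$ with~\eqref{eq:two} for the other two messages. This gives
\[
e_x+e_z+e_w+\frac{d_w+\max(d_x,d_z)}{2}\ge(t-1)\ell-\frac{\ell}{2}-12(t-1)\epsilon n,
\]
which implies~\eqref{eq:three} after $t$ phases.

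\textbf{Case 2:} All messages involved are in $S_{t-1}$. For each of them, let $(e,d)$ be the counts of the given history after $t-1$ phases, and let $(e',d')$ be its counts in phase $t$. Choose a history of the same message after $t-1$ phases, in the same cell, with the least number of deletions. Call its counts $(\hat e,\hat d)$. Then $\hat d\le d$. Since $e=(t-1)\ell-C+d$ and the two values of $C$ differ by at most $\epsilon n$, we also have $\hat e\le e+\epsilon n$.

The messages have distinct hashes, so they use distinct families in phase $t$. By the ordering of the table, the one with the finest family has the largest $\hat d$.

For~\eqref{eq:two}, let $z$ be the finer of the two. Lemma~\ref{lem:scales}(b) with $\bu'=\bu$ gives $2e'_x+e'_z+d'_z\ge\ell-8\epsilon n$. So the left side of~\eqref{eq:two} after $t$ phases is at least
\[
2(\hat e_x+\hat e_z)+\max(\hat d_x,\hat d_z)-4\epsilon n+\ell-8\epsilon n.
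\]
For~\eqref{eq:three}, let $w$ be the finest of the three. Lemma~\ref{lem:scales}(b) gives $e'_x+e'_z+e'_w+d'_w\ge\ell-8\epsilon n$. So the left side of~\eqref{eq:three} after $t$ phases is at least
\[
\hat e_x+\hat e_z+\hat e_w+\max(\hat d_x,\hat d_z,\hat d_w)-3\epsilon n+\ell-8\epsilon n.
\]
In both cases the induction hypothesis, applied to the chosen histories, completes the proof.
\end{proof}

\section{Conclusion}\label{sec::conclusion}\label{sec:conclusion}
We have determined the fraction of adversarial insertions and deletions that can be corrected at positive rate when feedback is rare. It equals $1-1/q$ over every alphabet, and a constant number of feedback messages is enough. In particular, the binary threshold $1/2$ of~\cite{MPVW} does not require feedback after every symbol. For binary codes with separate budgets and a constant number of feedback messages, $\Theta(\log n)$ bits are necessary and sufficient to move the boundary from $\gamma+\delta=\sqrt2-1$ to $\gamma+\delta=1/2$.

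Three questions remain open. The first is whether deterministic codes with $O(\log n)$ feedback bits reach $1-1/q$ for a total budget. The code of Section~\ref{sec:codeB} does not settle this, because the time of its switch depends on $\gamma$ and $\delta$ separately. The second is the maximal rate with $o(n)$ feedback messages. The third is the threshold without feedback for $q\ge3$, for which the present methods give nothing new. We do not know whether it equals $1-2/(q+\sqrt q)$.

\begin{thebibliography}{99}

\bibitem{Lev} \textit{Levenshtein V.I.} Binary codes capable of correcting deletions, insertions, and reversals // Dokl. Akad. Nauk SSSR. 1965. V.~163. No.~4. P.~845--848.

\bibitem{BGH} \textit{Bukh B., Guruswami V., H{\aa}stad J.} An improved bound on the fraction of correctable deletions // IEEE Trans. Inform. Theory. 2017. V.~63. No.~1. P.~93--103.

\bibitem{GHL} \textit{Guruswami V., He X., Li R.} The zero-rate threshold for adversarial bit-deletions is less than 1/2 // IEEE Trans. Inform. Theory. 2023. V.~69. P.~2218--2239.

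\bibitem{Hamai} \textit{Hamai R.} The zero-rate threshold for adversarial binary deletions // arXiv:2612.22047. 2026.

\bibitem{GHS} \textit{Guruswami V., Haeupler B., Shahrasbi A.} Optimally resilient codes for list-decoding from insertions and deletions // arXiv:1909.10683. 2019.

\bibitem{MPVW} \textit{Maringer G., Polyanskii N., Vorobyev I., Welter L.} Feedback insertion-deletion codes // arXiv:2010.15928. 2020.

\bibitem{Ber} \textit{Berlekamp E.R.} Block coding with noiseless feedback. PhD Thesis, Massachusetts Institute of Technology, 1964.

\bibitem{Zig} \textit{Zigangirov K.Sh.} On the number of correctable errors for transmission over a binary symmetrical channel with feedback // Problems Inform. Transmission. 1976. V.~12. No.~2. P.~85--97.

\bibitem{HKV} \textit{Haeupler B., Kamath P., Velingker A.} Communication with partial noiseless feedback // Proc. APPROX/RANDOM. 2015.

\bibitem{GGZ} \textit{Gupta M., Guruswami V., Zhang R.Y.} Binary error-correcting codes with minimal noiseless feedback // arXiv:2212.05673. 2022.

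\bibitem{BM} \textit{Bukh B., Ma J.} Longest common subsequences in sets of words // SIAM J. Discrete Math. 2014. V.~28. P.~2042--2049.

\end{thebibliography}

\end{document}
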